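\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\definecolor{shadecolor}{rgb}{0.92,0.92,0.9}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\avc}[1]{\left\langle #1\right\rangle_{\mathsf c}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Laguerre $\beta$-ensembles]{Laguerre $\beta$-Ensembles: Correlators, Cyclic Formulas and Their Range of Validity}
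\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gisonni, Grava and Ruzza computed the connected correlators of arbitrary integer powers in the Laguerre ensemble with $\beta=2$, as sums over cycles of products of explicit matrices. We compute these correlators for every $\beta>0$, as sums of residues over connected graphs, and deduce the integrality property they conjectured, for all $\beta$. For $\beta=1,4$ we also give a sum over cycles with an explicit $2\times2$ hypergeometric kernel. We then prove that a sum over cycles with a matrix kernel of any finite size exists only for $\beta=1,2,4$. Finally, we show that the generating functions are all D-finite, uniformly in the number of eigenvalues, if and only if $\beta$ is rational.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{The Laguerre $\beta$-ensemble and formulas for correlators}
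Fix $\beta=2\theta>0$. The Laguerre $\beta$-ensemble is the probability measure on $(0,\infty)^N$ with density proportional to
\begin{equation}\label{density}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^N\lambda_i^\alpha\e^{-\lambda_i}.
\end{equation}
For $\beta=1,2,4$ it describes the eigenvalues of real, complex and quaternionic Wishart matrices \cite{F}. We put $X=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ and denote averages by $\av{\cdot}$. The \emph{connected correlator} $\avc{\tr X^{k_1}\cdots\tr X^{k_r}}$ is the joint cumulant of the $r$ traces, where the $k_i$ are nonzero integers of either sign. It exists for large $\alpha$, and it is a rational function of $N$ and $\alpha$ (Lemma \ref{rational}). Hence the generating functions
\begin{equation}\label{gen}
C_{r_+,r_-}(x_1,\dots,x_r):=(-1)^{r_-}\sum_{k_1,\dots,k_r\ge1}
\frac{\avc{\tr X^{\sigma_1k_1}\cdots\tr X^{\sigma_rk_r}}}{x_1^{\sigma_1k_1+1}\cdots x_r^{\sigma_rk_r+1}}
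\end{equation}
are formal power series in the $x_i^{-\sigma_i}$ over $\K:=\C(N,\alpha)$. Here $r=r_++r_-$, and $\sigma_i=+$ for $i\le r_+$, $\sigma_i=-$ for $i>r_+$. These series are the expansions of $\avc{\prod_i\tr(x_i-X)^{-1}}$ with each $x_i$ near $\infty$ or $0$, except that $C_{1,0}$ omits the term $N/x_1$.

For $\beta=2$, Gisonni, Grava and Ruzza \cite[Theorem 1.1]{GGR} computed all the series \eqref{gen}. For $r\ge2$ their result is
\begin{equation}\label{GGR}
C_{r_+,r_-}=-\sum_{(i_1,\dots,i_r)\in\mathcal C_r}
\frac{\tr\big(R_{\sigma_{i_1}}(x_{i_1})\cdots R_{\sigma_{i_r}}(x_{i_r})\big)-\delta_{r,2}}{(x_{i_1}-x_{i_2})\cdots(x_{i_r}-x_{i_1})},
\end{equation}
where $\mathcal C_r$ is the set of $r$-cycles on $\{1,\dots,r\}$, and $R_\pm$ are $2\times2$ matrix series whose coefficients are given by Hahn polynomials. Formulas of this kind are also known for the Gaussian and Jacobi weights \cite{DY,GGR2} and for general weights, see \cite{BE} and the recent paper \cite{YZZ}. All of them concern $\beta=2$.

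Our first result removes the restriction on $\beta$. Put $h:=1-\theta$ and
\begin{equation}\label{phi}
\omega(u):=\frac{u(u-h)}{(u-1)(u+\theta)},\qquad
\phi_+(w):=\frac{(w+\alpha)(w-h)}{w-h-\theta N},\qquad
\phi_-(w):=\frac{w-\theta N}{w(w+\alpha)}.
\end{equation}

\begin{shaded}
\begin{theorem}\label{thm1}
Let $\beta>0$, let $k_1,\dots,k_r$ be nonzero integers with signs $\sigma_1,\dots,\sigma_r$, and let $d=\sum_i|k_i|$. Split $\{1,\dots,d\}$ into consecutive blocks $B_1,\dots,B_r$ of sizes $|k_1|,\dots,|k_r|$, and set
\begin{align*}
I_i&:=\frac{\sigma_i}{\theta}\prod_{\mu\in B_i}\phi_{\sigma_i}(w_\mu)
\prod_{\substack{\mu,\nu\in B_i\\ \mu<\nu}}\omega\big(\sigma_i(w_\mu-w_\nu)\big)
\prod_{\mu,\mu+1\in B_i}\frac1{w_\mu-w_{\mu+1}-\sigma_ih},\\
F_{ij}&:=\prod_{\mu\in B_i,\ \nu\in B_j}\omega\big(\sigma_i(w_\mu-w_\nu)\big)^{\sigma_i\sigma_j}\qquad(i<j).
\end{align*}
If $\rho>1+\theta N$ and $\alpha>d\rho$, then
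\begin{equation}\label{graph}
\avc{\tr X^{k_1}\cdots\tr X^{k_r}}
=\sum_{\Gamma}\oint\cdots\oint\ \prod_{i=1}^rI_i\prod_{\{i<j\}\in\Gamma}(F_{ij}-1)\prod_{\mu=1}^d\frac{\dd w_\mu}{2\pi\ii}.
\end{equation}
The sum is over connected simple graphs $\Gamma$ on $\{1,\dots,r\}$, and $w_\mu$ runs counterclockwise over the circle $|w_\mu|=(d+1-\mu)\rho$.
\end{theorem}
\end{shaded}

The proof is in Section \ref{sec2}. The integral is an iterated residue of a rational function, and the result gives the correlator for every $\alpha$ for which it converges.

Nested integrals of this type were introduced for the Jacobi $\beta$-ensemble by Borodin and Gorin, using operators of Negu\c t \cite[Appendix A]{FLD}. They treat a single trace, of either sign, and note that its powers can be treated similarly. Gorin and Zhang \cite{GZ} treat products of traces of positive powers. The new case in Theorem \ref{thm1} is that of mixed signs. Our proof is direct and does not pass through Macdonald processes.

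Formula \eqref{graph} also gives the structure of the large $N$ expansion.

\begin{proposition}\label{prop}
Let $\alpha=(c-1)\theta N$ with $c>1$ fixed, and let $b=2/\beta-1$. For all nonzero integers $k_1,\dots,k_r$ and all large $N$,
\begin{equation}\label{top}
N^{-1}(\theta N)^{r-1-\sum_ik_i}\avc{\tr X^{k_1}\cdots\tr X^{k_r}}=\sum_{j\ge0}\frac{f_j(b,c)}{N^j},
\qquad f_j\in\Z[b,c,(c-1)^{-1}].
\end{equation}
Moreover $f_j(0,c)=0$ for odd $j$.
\end{proposition}

For $\beta=2$ this is the conjecture stated after Proposition 1.2 of \cite{GGR}. The power of $N$ is the one expected from the general theory of one-cut ensembles \cite{BG}. When all the $k_i$ have the same sign, the coefficients are related to Hurwitz numbers, see \cite{CDO} for $\beta=2$ and \cite{R} for general $\beta$.

\subsection{Cyclic formulas for the orthogonal and symplectic ensembles}
For $\beta=1,4$ the series \eqref{gen} can be summed as in \eqref{GGR}. For parameters $n,a$ and $m:=n+a$, define the vectors $p^\pm=(p^\pm_1,p^\pm_2)$ and $q^\pm=(q^\pm_1,q^\pm_2)$ of formal series by
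\begin{equation}\label{pq}
\begin{aligned}
p^+(x)&:=\big(x^n\,{}_2F_0(-n,-m;-\tfrac1x),\ \ x^{n-1}\,{}_2F_0(1-n,1-m;-\tfrac1x)\big),\\
q^+(x)&:=\big(nm\,x^{-n-1}\,{}_2F_0(n+1,m+1;\tfrac1x),\ \ x^{-n}\,{}_2F_0(n,m;\tfrac1x)\big),\\
p^-(x)&:=\big(m\,{}_1F_1(-n;1+a;x),\ \ -{}_1F_1(1-n;1+a;x)\big),\\
q^-(x)&:=\tfrac1a\big(-n\,{}_1F_1(n+1;1-a;-x),\ \ {}_1F_1(n;1-a;-x)\big).
\end{aligned}
\end{equation}
Up to constant factors, the products $p_i^\pm q_j^\pm$ are the entries of the matrices $R_\pm$ in \eqref{GGR}, with $(n,a)$ in place of $(N,\alpha)$. We also need the operators
\[
\D:=2x\partial_x+1+a-x,\qquad \D^*:=2x\partial_x+1-a+x.
\]
The first is invertible on series at $\infty$ and on series at $0$. The two inverses are, respectively,
\[
\D^{-1}x^j=-\sum_{i\ge1}x^{j-i}\prod_{l=1}^{i-1}(2j-2l+1+a),\qquad
\D^{-1}x^j=\sum_{i\ge0}\frac{x^{j+i}}{\prod_{l=0}^i(2j+2l+1+a)}.
\]
Each variable below carries a sign, $+$ for expansion at $\infty$ and $-$ for expansion at $0$. The sign selects the version of $p$, $q$ and $\D^{-1}$ in that variable. Put $u:=\D^{-1}p_2$ and
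\[
[f,g](x,y):=\frac{f_1(x)g_2(y)-f_2(x)g_1(y)}{y-x}.
\]
For opposite signs, $1/(y-x)$ is expanded as a geometric series. For equal signs, the numerator of $[p,p]$ vanishes at $x=y$. So $\D^{-1}$ can be applied to $[p,p]$ in all cases.

\begin{shaded}
\begin{theorem}\label{thm2}
Define the kernel
\begin{equation}\label{W}
W(x,y):=\begin{pmatrix}
[p,q](x,y)-u(x)q_1(y)&\D_y^{-1}\big(u(x)p_1(y)-[p,p](x,y)\big)\\[3pt]
\D_x^*[q,q](x,y)-q_2(x)q_1(y)&[p,q](y,x)-u(y)q_1(x)
\end{pmatrix}.
\end{equation}
Let $x_i$ carry the sign $\sigma_i$. Put $\mathcal W_1:=\frac12(p_1'q_2-p_2'q_1+uq_1)$ and, for $r\ge2$,
\begin{equation}\label{Wr}
\mathcal W_r(x_1,\dots,x_r):=-\frac1{2^{r+1}}\sum_{(i_1,\dots,i_r)\in\mathcal C_r}
\tr\big(W(x_{i_1},x_{i_2})\cdots W(x_{i_r},x_{i_1})\big)-\frac{\delta_{r,2}}{4(x_1-x_2)^2}.
\end{equation}
Then
\[
C_{r_+,r_-}+\delta_{r_+,1}\delta_{r_-,0}\frac N{x_1}=
\begin{cases}
\mathcal W_r(x_1,\dots,x_r)\big|_{n=2N,\ a=\alpha-1},&\beta=4,\\[4pt]
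4^r\,\mathcal W_r(-2x_1,\dots,-2x_r)\big|_{n=-N,\ a=-2\alpha-1},&\beta=1.
\end{cases}
\]
\end{theorem}
\end{shaded}

The proof is in Section \ref{sec4}. The prefactors $x_i^{\pm n}$ cancel in $\mathcal W_r$, and for $\beta=1$ there is no condition on the parity of $N$.

Two known structures underlie this theorem. Averages of ratios of characteristic polynomials for $\beta=1,4$ are Pfaffians, by Borodin and Strahov \cite{BS}. Also, the scalar kernels of the classical $\beta=1,4$ ensembles are rank one perturbations of the $\beta=2$ kernels \cite{Wi,AFNM}. What Theorem \ref{thm2} adds is the complete kernel for correlators of traces, explicitly and at both expansion points.

\subsection{The range of validity of closed formulas}
One would like to have a formula such as \eqref{GGR} or \eqref{Wr} for every $\beta$, perhaps with larger matrices. No determinantal or Pfaffian structure is known outside $\beta=1,2,4$; see the discussion in \cite{SW}. We show that the formula does not exist, and we determine for which $\beta$ each of its features survives.

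A power series is \emph{D-finite} over $\K$ if its partial derivatives of all orders span a finite-dimensional space over the rational functions with coefficients in $\K$ \cite{L}. For $C_{1,0}$ this means that the moments $\av{\tr X^k}$ satisfy a recursion of Harer--Zagier type: a linear recursion in $k$, of order independent of $N$, with coefficients polynomial in $k,N,\alpha$.

\begin{shaded}
\begin{theorem}\label{thm3}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] $(x-y)^2C_{2,0}(x,y)$ is a finite sum of products $f_1(x)f_2(y)$ if and only if $\beta=2$.
\item[(ii)] $C_{3,0}(x,y,z)$ is a finite sum of products $f_1(x,y)f_2(y,z)f_3(z,x)$ if and only if $\beta\in\{1,2,4\}$.
\item[(iii)] If $\beta$ is rational, every $C_{r_+,r_-}$ is D-finite over $\K$. If $\beta$ is irrational, neither $C_{1,0}$ nor $C_{0,1}$ is.
\end{enumerate}
In (i) and (ii) the factors may be arbitrary quotients of formal power series in the inverses of their variables, over any field containing $\K$.
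\end{theorem}
\end{shaded}

The proof is in Section \ref{sec5}. By (i), the shape of \eqref{GGR}, with matrices depending on one variable, is special to $\beta=2$. By (ii), formula \eqref{GGR} and Theorem \ref{thm2} cover every $\beta$ for which a sum over cycles with a finite matrix kernel exists.

Recursions as in (iii) were known for $\beta=2$ \cite{HT} and $\beta=1,4$ \cite{CMSV,RF}, and the method of Rahman and Forrester \cite{RF} applies when $\beta$ or $4/\beta$ is an even integer. For rational $\beta$ we obtain (iii) from an explicit system of differential equations. We do not determine the minimal order of the recursions.

\subsection*{Organization of the paper}
Section \ref{sec2} contains the proof of Theorem \ref{thm1} and of the duality $\beta\leftrightarrow4/\beta$ used later. Proposition \ref{prop} is proved in Section \ref{sec3}, Theorem \ref{thm2} in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}.

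\section{Proof of Theorem \ref{thm1}}\label{sec2}

By symmetry, a trace $\tr X^k$ inside an average can be replaced by $N\lambda_1^k$. We remove the factors $\lambda_1^{\pm1}$ one at a time by integration by parts, and each step produces one contour integral. The bookkeeping is done with Cherednik operators. The resolvent $(z-L)^{-1}$ below plays the same role as in the work of Nazarov and Sklyanin \cite{NS}.

\subsection{Cherednik operators}
Let $\mathcal L=\C[\lambda_1^{\pm1},\dots,\lambda_N^{\pm1}]$, let $s_{ij}$ exchange $\lambda_i$ and $\lambda_j$, and let $s_i=s_{i,i+1}$. Put
\[
T_i:=\frac\partial{\partial\lambda_i}+\theta\sum_{j\ne i}\frac{1}{\lambda_i-\lambda_j}(1-s_{ij}),\qquad
\xi_i:=\lambda_iT_i+\theta\sum_{j<i}s_{ij}.
\]
We use the following standard facts \cite{Ch}. The $\xi_i$ commute. We have $\xi_{i+1}s_i=s_i\xi_i+\theta$, and $s_i$ commutes with $\xi_j$ for $j\ne i,i+1$. Symmetric functions of the $\xi_i$ commute with all permutations.

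The $\xi_i$ and the permutations preserve the finite-dimensional space $\mathcal L_d$ of Laurent polynomials with all exponents in $[-d,d]$. Functions of operators are defined on these spaces.

Let $\mathcal S\subset\mathcal L$ consist of the symmetric elements, and $\mathcal V$ of those symmetric in $\lambda_2,\dots,\lambda_N$. Write $\lambda$ for multiplication by $\lambda_1$, and put
\[
L:=\xi_1,\qquad P:=1+\sum_{j>1}s_{1j},\qquad L':=L+\theta P,\qquad
Y(z):=\prod_{i=1}^N\frac{z-\xi_i-\theta}{z-\xi_i}.
\]
These operators preserve $\mathcal V$. On $\mathcal V$, the operator $P$ is $N$ times the symmetrization. The operator $Y(z)$ commutes with $L$ and $P$ and preserves $\mathcal S$. Finally, let $Y_+(w):=Y(w-h)^{-1}$ and $Y_-(w):=Y(w)$. Since $\xi_i1=(i-1)\theta$, we have $Y(z)1=(z-\theta N)/z$, that is,
\begin{equation}\label{Yone}
(w+\alpha)^{\pm1}\,Y_\pm(w)1=\phi_\pm(w).
\end{equation}

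\begin{lemma}\label{relations}
The following relations hold, with $\epsilon=\pm$:
\begin{gather}
L\lambda=\lambda(L'+h),\qquad
\lambda Y_\epsilon(w)\lambda^{-1}=\omega\big(\epsilon(w-L)\big)^{-\epsilon}\,Y_\epsilon(w),\label{comm}\\
\theta P(z-L)^{-1}=1-Y(z)\ \text{ on }\mathcal S,\qquad
P(z-L)^{-1}=Y(z)P(z-L')^{-1}\ \text{ on }\mathcal V.\label{res}
\end{gather}
\end{lemma}

\begin{proof}
From $[T_1,\lambda]=1+\theta\sum_{j>1}s_{1j}$ and $[T_i,\lambda]=-\theta s_{1i}$ for $i>1$, we get
\[
\lambda^{-1}\xi_i\lambda=\lambda_iT_i+\theta\sum_{1<j<i}s_{ij}\quad(i>1),\qquad
\lambda^{-1}(\xi_1-1)\lambda=\lambda_1T_1+\theta\sum_{j>1}s_{1j}.
\]
The last identity is the first relation in \eqref{comm}. The right sides are the operators $\xi$ for the ordering $(2,\dots,N,1)$ of the variables, and $Y(z)$ does not depend on the ordering. Hence $\lambda Y(z)\lambda^{-1}$ is obtained from $Y(z)$ by replacing $\xi_1$ with $\xi_1-1$. This gives $\lambda Y(z)\lambda^{-1}=\omega(L-z)Y(z)$. Together with $\omega(h-u)=\omega(u)$, it proves \eqref{comm}.

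Next, $1-Y(z)=\sum_iU_i$ with $U_i=\frac\theta{z-\xi_i}\prod_{j<i}\frac{z-\xi_j-\theta}{z-\xi_j}$. Let $f\in\mathcal S$. Applying $(z-\xi_{i+1})s_i=s_i(z-\xi_i)-\theta$ to $(z-\xi_i)^{-1}f$ shows that $s_iU_if=U_{i+1}f$. Symmetrizing, we find $(1-Y(z))f=PU_1f$, the first relation in \eqref{res}. The resolvent identity gives
\[
P(z-L)^{-1}=\big(1-\theta P(z-L)^{-1}\big)P(z-L')^{-1}.
\]
Since $P\mathcal V\subset\mathcal S$, the second relation follows from the first.
\end{proof}

\subsection{Integration by parts}
For $v\in\mathcal L_d$ and $\alpha>d$, integration by parts in $\lambda_1$ gives
\[
\Big\langle\lambda_1\frac{\partial v}{\partial\lambda_1}+\Big(\alpha+1-\lambda_1+2\theta\sum_{j>1}\frac{\lambda_1}{\lambda_1-\lambda_j}\Big)v\Big\rangle=0.
\]
By the symmetry of the measure, $\big\langle\frac{\lambda_1}{\lambda_1-\lambda_j}(1-s_{1j})v\big\rangle=\big\langle\big(\frac{2\lambda_1}{\lambda_1-\lambda_j}-1\big)v\big\rangle$ and $\av{Pv}=N\av v$. So the identity becomes
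\begin{equation}\label{ibp}
\av{\lambda v}=\av{(L'+h+\alpha)v}.
\end{equation}
For now we assume that $\alpha>d\rho$, and that $\rho$ exceeds by more than $2+2\theta$ the spectral radii of $L'$ and of the $\xi_i$ on $\mathcal L_d$.

\begin{lemma}\label{step}
Let $v\in\mathcal V\cap\mathcal L_{d-1}$, and let $g$ be holomorphic on and inside one of the circles of Theorem \ref{thm1}. Integrating over that circle, we have
\begin{align*}
\av{g(L)\lambda v}&=\oint(w+\alpha)g(w)\av{Y_+(w)(w-h-L)^{-1}v}\frac{\dd w}{2\pi\ii},\\
\av{\lambda^{-1}g(L)v}&=\oint\frac{g(w)}{w+\alpha}\av{Y_-(w)(w-L')^{-1}v}\frac{\dd w}{2\pi\ii}.
\end{align*}
If moreover $v\in\mathcal S$, these two quantities equal $\pm\frac1{\theta N}\oint(w+\alpha)^{\pm1}g(w)\av{Y_\pm(w)v}\frac{\dd w}{2\pi\ii}$, respectively.
\end{lemma}

\begin{proof}
By \eqref{comm} and \eqref{ibp}, the first left side is $\av{(L'+h+\alpha)g(L'+h)v}$. Applying \eqref{ibp} to $\lambda^{-1}(L+\alpha)^{-1}g(L)v$ shows that the second is $\av{(L+\alpha)^{-1}g(L)v}$. Cauchy's formula expresses them through $\av{(w-h-L')^{-1}v}$ and $\av{(w-L)^{-1}v}$. We insert $P/N$ in these averages and use the second relation in \eqref{res}, which gives the two formulas.

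For $v\in\mathcal S$, the relations \eqref{res} show that these two averages equal $\pm(\theta N)^{-1}\av{(Y_\pm(w)-1)v}$. The term without $Y_\pm$ integrates to zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We first show that
\begin{equation}\label{moments}
\av{\tr X^{k_1}\cdots\tr X^{k_r}}=\oint\cdots\oint\prod_iI_i\prod_{i<j}F_{ij}\prod_\mu\frac{\dd w_\mu}{2\pi\ii}.
\end{equation}
Put $\epsilon_\mu=\sigma_i$ for $\mu\in B_i$, and $A_\nu=\prod_{\mu<\nu}Y_{\epsilon_\mu}(w_\mu)$. We introduce $w_1,\dots,w_d$ in this order.

At the first index $\nu$ of $B_i$, the average still to be computed is $\av{A_\nu\tr X^{k_i}\cdots\tr X^{k_r}}$. Since $A_\nu$ commutes with permutations, we may replace $\tr X^{k_i}$ by $N\lambda^{k_i}$. At each index $\nu\in B_i$ we then have $N$ times
\[
\av{A_\nu f(L)\lambda v}\quad\text{if }\sigma_i=+,\qquad
\av{A_\nu\lambda^{-1}f(L)v}\quad\text{if }\sigma_i=-,
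\]
where $v$ is the product of the remaining factors, and $f=1$ at the first index. By \eqref{comm}, we can move $A_\nu$ onto $v$ at the cost of replacing $f$ by
\[
g(w)=f(w)\prod_{\mu<\nu}\omega\big(\epsilon_\mu(w_\mu-w)\big)^{\epsilon_\mu\epsilon_\nu}.
\]
This function is holomorphic on and inside the $\nu$th circle, so Lemma \ref{step} applies to $g$ and $A_\nu v$.

If $\nu+1\in B_i$, the lemma produces an average of the same form, with $A_{\nu+1}$ and with $f(w)=(w_\nu-w-\sigma_ih)^{-1}$. For $\sigma_i=-$ we use here that $(w_\nu-L')^{-1}\lambda^{-1}=\lambda^{-1}(w_\nu+h-L)^{-1}$. If $\nu$ is the last index of $B_i$, then $A_\nu v\in\mathcal S$. The last assertion of the lemma then turns the factor $N$ into $\sigma_i/\theta$ and leaves $\av{A_{\nu+1}v}$. After $d$ steps we reach $\av{A_{d+1}1}$, and \eqref{Yone} gives \eqref{moments}.

The integral does not depend on $\rho$ as long as $1+\theta N<\rho<\alpha/d$, and both sides are analytic in $\alpha$. This removes the extra assumption on $\rho$.

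Finally, expand $\prod_{i<j}\big(1+(F_{ij}-1)\big)$ as a sum over all simple graphs. The integral of each term factors over the connected components. Thus the moment is the sum, over set partitions of $\{1,\dots,r\}$, of products of right sides of \eqref{graph}. This property characterizes the cumulants.
\end{proof}

\subsection{Rationality and duality}
The duality below is well known for moments, see for instance \cite{FLD,FRW}. We need it for mixed correlators too.

\begin{lemma}\label{rational}
Every connected correlator belongs to $\C(\alpha)[N]$, and to $\C[N,\alpha]$ if all $k_i>0$. Moreover,
\begin{equation}\label{duality}
C^{(\beta)}_{r_+,r_-}(x_1,\dots,x_r;N,\alpha)=\theta^{-2r}\,
C^{(4/\beta)}_{r_+,r_-}\Big(-\frac{x_1}\theta,\dots,-\frac{x_r}\theta;-\theta N,-\frac\alpha\theta\Big).
\end{equation}
\end{lemma}

\begin{proof}
The integral \eqref{graph} makes sense for complex $N$ and $\alpha$, with $\rho$ large and $|\alpha|>d\rho$. List the positive $k_i$ first. Integrate the variables of the positive blocks in the order $w_1,w_2,\dots$. At each step the contour encloses all finite poles, and the denominators are monic. So the factors involving that variable are replaced by a polynomial in $N$, $\alpha$ and the later variables.

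What remains is polynomial in $N$. We integrate it by residues in the order $w_d,w_{d-1},\dots$. The enclosed poles do not depend on $N$ or $\alpha$, so the result lies in $\C(\alpha)[N]$.

Now substitute $w_\mu=-\theta w'_\mu$, and let primes refer to the parameters $(1/\theta,-\theta N,-\alpha/\theta)$. Then $h=-\theta h'$, $\omega(-\theta u)=\omega'(u)$ and $\phi_\pm(-\theta w)=(-\theta)^{\pm1}\phi'_\pm(w)$. So $F_{ij}=F'_{ij}$, while $I_i\prod_{\mu\in B_i}\dd w_\mu$ is $(-\theta)^{k_i-1}$ times its primed version. This is \eqref{duality}.
\end{proof}

\begin{example}
Take $(k_1,k_2)=(2,-2)$. Integrating $I_1(F_{12}-1)$ over $w_1,w_2$ gives $-2\big(2(\alpha+\theta N+h)+w_3+w_4\big)$. The two remaining integrals give
\[
\avc{\tr X^2\tr X^{-2}}=-\frac{2N}\alpha\Big(1+\frac{(\alpha+\theta N)(\alpha+2\theta N+2h)}{(\alpha-1)(\alpha+\theta)}\Big).
\]
For $N=1$ this equals $1-\frac{(\alpha+1)(\alpha+2)}{\alpha(\alpha-1)}$, as it must for a Gamma variable. (The value tabulated in \cite{GGR} for $\beta=2$ is off by the additive constant $1$.)
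\end{example}

\section{Proof of Proposition \ref{prop}}\label{sec3}

The idea is that each edge of a graph in \eqref{graph} costs a factor $N^{-2}$. By Lemma \ref{rational}, the left side of \eqref{top} has a convergent Laurent expansion in $t=1/N$, with coefficients in $\C[c,(c-1)^{-1}]$. It suffices to identify them for $c>2d+1$.

List the positive $k_i$ first, take $\rho=2\theta N$, and put $w_\mu=\theta Nz_\mu$. The contours no longer depend on $N$. We have $h/(\theta N)=bt$ and
\begin{gather*}
\frac{\phi_+(\theta Nz)}{\theta N}=\frac{(z+c-1)(z-bt)}{z-1-bt},\qquad
\theta N\phi_-(\theta Nz)=\frac{z-1}{z(z+c-1)},\\
\omega(\theta Nz)=1+\frac{(1+b)t^2}{(z-(1+b)t)(z+t)},\qquad
\omega(\theta Nz)^{-1}=1-\frac{(1+b)t^2}{z(z-bt)}.
\end{gather*}
The block $B_i$ contributes the scale factor $N(\theta N)^{k_i}$. Each $F_{ij}-1$ is divisible by $(1+b)t^2=\theta^{-1}N^{-2}$, and a connected graph has at least $r-1$ edges. These factors cancel the prefactor in \eqref{top}. The remaining integrand is holomorphic at $t=0$, and it is even in $t$ when $b=0$.

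Its Taylor coefficients are $\Z[b]$-linear combinations of products of integer powers of
\[
z_\mu,\qquad z_\mu-z_\nu,\qquad z_\mu-1,\qquad z_\mu+c-1.
\]
Negative powers of $z_\mu-1$ occur only in positive blocks, and negative powers of $z_\mu+c-1$ only in negative blocks. We integrate in the order used in Lemma \ref{rational}. Each variable of a positive block yields a polynomial over $\Z[b,c]$ in the later variables. For each variable of a negative block, the only enclosed pole is at $0$. Its residue introduces only integers, inverse powers of $c-1$, and inverse powers of the remaining variables. Hence $f_j\in\Z[b,c,(c-1)^{-1}]$.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

By \eqref{duality} it is enough to treat $\beta=4$. We first construct a kernel for a general weight and compute its variation with the weight. The cyclic formula then follows by induction, as it does for $\beta=2$ in \cite{BE,GGR}. Afterwards we evaluate the kernel for the Laguerre weight and expand it.

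\subsection{The kernel and its deformation equation}
Let $w$ be a positive weight on $(0,\infty)$ with finite moments. Let $n=2N$, and let $E$ be the space of polynomials of degree less than $n$. Put $\{f,g\}:=\int_0^\infty(fg'-f'g)\,w\,\dd s$. De Bruijn's formula \cite[Chapter 6]{F} states that
\[
Z:=\int\prod_{i<j}(\lambda_i-\lambda_j)^4\prod_iw(\lambda_i)\,\dd\lambda_i=N!\operatorname{Pf}\big(\{s^j,s^k\}\big)_{0\le j,k<n}.
\]
In particular the form is nondegenerate on $E$. Let $\Pi$ be the projection onto $E$ along its skew-orthogonal complement.

In what follows $x,y,z$ are distinct negative numbers. Put $c_x(s):=1/(x-s)$ and $\tilde c_x:=c_x-\Pi c_x$. Let $e_x\in E$ be defined by $\{e_x,g\}=g(x)$ for all $g\in E$, so that $(\Pi f)(x)=\{e_x,f\}$. Define
\begin{gather*}
S(x,y):=\tilde c_y(x),\qquad D(x,y):=e_x(y)=\{e_y,e_x\},\qquad J(x,y):=\{\tilde c_x,\tilde c_y\},\\
\mathbf W(x,y):=\begin{pmatrix}S(x,y)&-D(x,y)\\ J(x,y)&S(y,x)\end{pmatrix}.
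\end{gather*}
The functions $D$ and $J$ are antisymmetric. Let $\delta_z$ be the derivative at $\varepsilon=0$ under $w\mapsto w\,\e^{2\varepsilon c_z}$. Then
\begin{equation}\label{delta}
\delta_{x_1}\cdots\delta_{x_r}\log Z=2^r\Big\langle\prod_i\tr(x_i-X)^{-1}\Big\rangle_{\mathsf c},\qquad
\delta_z\{f,g\}=\{c_zf,g\}+\{f,c_zg\}.
\end{equation}

\begin{lemma}\label{deform}
With $\Sigma=\operatorname{diag}(1,-1)$, we have
\[
\delta_z\mathbf W(x,y)=\mathbf W(x,z)\mathbf W(z,y)-\frac{\Sigma\,\mathbf W(x,y)}{z-x}+\frac{\mathbf W(x,y)\,\Sigma}{z-y}.
\]
\end{lemma}

\begin{proof}
Comparing poles, we see that $c_zg-g(z)\tilde c_z\in E$ for $g\in E$, and that
\[
\varphi:=\delta_ze_x+c_ze_x-e_x(z)\tilde c_z,\qquad
\psi:=\delta_z\tilde c_y+c_z\tilde c_y-c_z(y)\tilde c_y-\tilde c_y(z)\tilde c_z
\]
belong to $E$. Differentiating $\{e_x,g\}=g(x)$ and $\{\tilde c_y,g\}=0$, for $g\in E$, gives
\[
\{\varphi,g\}=-\{e_x,c_zg\}=-c_z(x)g(x)+\tilde c_z(x)g(z),\qquad
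\{\psi,g\}=-\{\tilde c_y,c_zg\}=-J(y,z)g(z).
\]
Thus $\varphi=-c_z(x)e_x+S(x,z)e_z$ and $\psi=-J(y,z)e_z$. We evaluate $\varphi$ at $y$ and $\psi$ at $x$, and we use
\[
\delta_zJ(x,y)=\{\delta_z\tilde c_x+c_z\tilde c_x,\tilde c_y\}+\{\tilde c_x,\delta_z\tilde c_y+c_z\tilde c_y\}.
\]
The result is
\begin{align*}
\delta_zD(x,y)&=S(x,z)D(z,y)+D(x,z)S(y,z)-(c_z(x)+c_z(y))D(x,y),\\
\delta_zS(x,y)&=S(x,z)S(z,y)-D(x,z)J(z,y)+(c_z(y)-c_z(x))S(x,y),\\
\delta_zJ(x,y)&=J(x,z)S(z,y)+S(z,x)J(z,y)+(c_z(x)+c_z(y))J(x,y).
\end{align*}
These are the entries of the stated identity.
\end{proof}

The next statement is an infinitesimal form of the Pfaffian formulas of \cite{BS}.

\begin{proposition}\label{cyc}
We have $\delta_y\log Z=\lim_{x\to y}\big(\frac1{y-x}-S(x,y)\big)$ and, for $r\ge2$,
\[
\delta_{x_1}\cdots\delta_{x_r}\log Z=-\frac12\sum_{(i_1,\dots,i_r)\in\mathcal C_r}
\tr\big(\mathbf W(x_{i_1},x_{i_2})\cdots\mathbf W(x_{i_r},x_{i_1})\big)-\frac{\delta_{r,2}}{(x_1-x_2)^2}.
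\]
\end{proposition}

\begin{proof}
By de Bruijn's formula and \eqref{delta}, $\delta_y\log Z$ is the trace on $E$ of the map
\[
g\mapsto\Pi(c_yg)=c_y\,(g-g(y))+g(y)\,\Pi c_y.
\]
The first summand lowers the degree, and the second has trace $(\Pi c_y)(y)$. This is the first claim. Applying $\delta_z$ and Lemma \ref{deform}, we get
\[
\delta_z\delta_y\log Z=-S(y,z)S(z,y)+D(y,z)J(z,y)-(z-y)^{-2},
\]
which is the case $r=2$. When $\delta_z$ is applied to a cyclic trace, the terms containing $\Sigma$ cancel between neighbouring factors. The other terms insert $z$ in each position of the cycle. This gives the induction step.
\end{proof}

\subsection{The Laguerre weight}
Now let $w=s^\alpha\e^{-s}$ with $\alpha>0$. Put $a=\alpha-1$, $m=n+a$ and $(f,g):=\int_0^\infty fg\,s^a\e^{-s}\dd s$. Integration by parts gives
\[
\{f,g\}=(f,\D g)=-(\D f,g).
\]
Let $\pi_j$ be the monic Laguerre polynomials for $(\cdot,\cdot)$, so that $(\pi_j,\pi_j)=j!\,\Gamma(j+a+1)$. Their three-term recurrence and the relation $s\pi_j'=j\pi_j+j(j+a)\pi_{j-1}$ give
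\begin{equation}\label{Dpi}
\D\pi_j=-\pi_{j+1}+j(j+a)\pi_{j-1}.
\end{equation}
In this subsection we put
\[
\eta:=(\pi_{n-1},\pi_{n-1}),\qquad p_1:=\pi_n,\qquad p_2:=\pi_{n-1},\qquad q_i(x):=(p_i,c_x)/\eta.
\]
Since $n$ is even, \eqref{Dpi} shows that $\D u=p_2$ has a solution $u$ in the span of $\pi_0,\pi_2,\dots,\pi_{n-2}$.

\begin{lemma}\label{explicit}
We have $S(x,y)=[p,q](x,y)-u(x)q_1(y)$, and
\[
-\eta\,\D_yD(x,y)=u(x)p_1(y)-[p,p](x,y),\qquad
\eta^{-1}J(x,y)=\D_x^*[q,q](x,y)-q_2(x)q_1(y).
\]
\end{lemma}

\begin{proof}
By the Christoffel--Darboux formula, $K_x:=-[p,p](x,\cdot)/\eta$ is the reproducing kernel of $E$ for $(\cdot,\cdot)$. The polynomial $-\D e_x$ has degree at most $n$, and $(-\D e_x,g)=g(x)$ for $g\in E$. By \eqref{Dpi},
\[
(-\D e_x,\pi_n)=(e_x,\D\pi_n)=nm\,(e_x,\D u)=nm\,u(x).
\]
Since $(\pi_n,\pi_n)=nm\,\eta$, it follows that $-\D e_x=K_x+u(x)p_1/\eta$. This is the formula for $D$.

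Consequently $S(x,y)=c_y(x)-(K_x,c_y)-u(x)q_1(y)$. From $c_y(x)-c_y(s)=\frac{x-s}{y-x}c_y(s)$ and $(K_x,1)=1$ we get
\[
c_y(x)-(K_x,c_y)=[p,q](x,y).
\]
This proves the formula for $S$. It also shows that $p_1q_2-p_2q_1=1$, and that $f:=[p,q](\cdot,y)$ satisfies $(1,f)=0$.

Finally, $J(x,y)=\{c_x,\tilde c_y\}=-(\D c_x,f)-q_1(y)(c_x,\D u)$, and $(c_x,\D u)=\eta q_2(x)$. A direct computation gives $\D c_x=1-\D_x^*c_x$. The identity $c_xc_y=(c_x-c_y)/(y-x)$ gives $(c_x,f)=\eta[q,q](x,y)$. Together these prove the formula for $J$.
\end{proof}

\subsection{Asymptotic expansions and proof of Theorem \ref{thm2}}
Lemma \ref{explicit} says that $\mathbf W$ is conjugate to \eqref{W} by a constant diagonal matrix. By \eqref{delta} and Proposition \ref{cyc}, therefore,
\begin{equation}\label{analytic}
\Big\langle\prod_i\tr(x_i-X)^{-1}\Big\rangle_{\mathsf c}=\mathcal W_r(x_1,\dots,x_r)\qquad(r\ge1),
\end{equation}
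where $\mathcal W_r$ is formed with the functions $p,q,u$ of the last subsection. The operator $\D^{-1}$ here maps polynomials to polynomials, so it agrees with both formal inverses.

The Rodrigues formula gives $(\pi_l,s^j)=j(j-1)\cdots(j-l+1)\,\Gamma(a+j+1)$ for every integer $j>-a-1$. We expand $c_x$ in powers of $s/x$ or of $x/s$, and use the explicit coefficients of $\pi_l$. With $\gamma=(-1)^n(a+1)(a+2)\cdots(a+n-1)$, this gives
\[
p=p^+,\quad q\sim q^+\quad(x\to-\infty);\qquad\qquad
p=\gamma p^-,\quad q\sim\gamma^{-1}q^-\quad(x\to0^-).
\]
The expansions may be differentiated. At $0$ they hold to any prescribed order once $\alpha$ is large enough, and so does the expansion of the left side of \eqref{analytic}. Each term of $\mathcal W_r$ has degree one in $p$ and degree one in $q$ in each variable, so $\gamma$ cancels.

Now clear the denominators $x_i-x_j$ in \eqref{analytic} and compare coefficients. Each coefficient on either side is rational in $(N,\alpha)$, and the two sides agree for positive integers $N$ and large $\alpha$. Hence they agree in $\K$. This is the case $\beta=4$. The case $\beta=1$ follows from \eqref{duality} with $\theta=\frac12$.\qed

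\begin{example}
Let $\beta=4$, $x\to\infty$ and $y=0$. To leading order,
\begin{align*}
W_{11}(x,0)&\sim-\frac{x^{n-1}}a,& W_{11}(0,x)&\sim\frac{m(m+1)}{a+1}x^{-n-1},\\
W_{12}(x,0)&\sim-\frac{x^{n-1}}{a+1},& W_{21}(0,x)&\sim-\frac{n(n+1)}ax^{-n-1}.
\end{align*}
So the coefficient of $x^{-2}$ in $4C_{1,1}(x,0)$ is $\frac{m(m+1)-n(n+1)}{a(a+1)}-1=4N/\alpha$. This gives $\avc{\tr X\tr X^{-1}}=-N/\alpha$, in agreement with Theorem \ref{thm1}.
\end{example}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

The ``if'' parts of (i) and (ii) follow from \eqref{GGR} and Theorem \ref{thm2}. The converse in (ii) is a dimension count. On a grid of $\ell^3$ points, a sum of products of functions of two variables depends on $O(\ell^2)$ parameters. For $N=3$ and $\beta\notin\Z$, a monodromy argument shows that this is too few. Duality then finishes the proof, because $\beta$ and $4/\beta$ are both integers only for $\beta=1,2,4$. Part (i) is a simpler version of this argument. Part (iii) is treated in the last two subsections.

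\subsection{A monodromy lemma}
For $0<x<y$ and $z\notin[0,\infty)$, put
\[
G(x,y,z):=\int_0^\infty\frac{|s-x|^\beta|s-y|^\beta\e^{-s}}{z-s}\,\dd s.
\]

\begin{lemma}\label{mono}
Let $\beta\notin\Z$. Let $x_1,\dots,x_\ell\in(0,1)$ and $y_1,\dots,y_\ell\in(1,2)$ be distinct. Then the $\ell^2$ functions $G_{ij}(z)=G(x_i,y_j,z)$ on the upper half-plane are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Fix $x<y$, and let $f(s)$ be the numerator of the integrand. It is H\"older continuous on $(0,\infty)$. So $G$ has continuous boundary values there, with jump $G_+-G_-=-2\pi\ii f$.

Let $\Psi(z)=(z-x)^\beta(z-y)^\beta\e^{-z}$, with principal branches, and put $\zeta=\e^{\ii\pi\beta}\ne\pm1$. The boundary values $\Psi_\pm$ are $f$ on $(y,\infty)$, $\zeta^{\pm1}f$ on $(x,y)$, and $\zeta^{\pm2}f$ on $(0,x)$. Let $\gamma=-2\pi\ii/(1+\zeta)$. The function equal to $\gamma\Psi$ above the axis and to $-\zeta\gamma\Psi$ below it has the same jump as $G$ on both sides of $y$. The same holds at $x$ with $\zeta^{-1}\gamma\Psi$ and $-\zeta^2\gamma\Psi$. Hence, starting from the upper half-plane, $G-\gamma\Psi$ extends holomorphically to a neighbourhood of $y$, and $G-\zeta^{-1}\gamma\Psi$ to a neighbourhood of $x$. At every other positive point $f$ is analytic, and both $G$ and $\Psi$ extend.

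For $s>0$, let $M_s$ be continuation along a loop which descends from a base point in the upper half-plane, goes once around $s$ on a small circle, and returns. Then $M_x\Psi=M_y\Psi=\zeta^2\Psi$ and
\[
M_xG=G+(\zeta^2-1)\zeta^{-1}\gamma\Psi,\qquad M_yG=G+(\zeta^2-1)\gamma\Psi.
\]
These two triangular transformations do not commute, since $(\zeta^2-1)^2(1-\zeta^{-1})\gamma\ne0$. So their commutator fixes $\Psi$ and sends $G$ to $G+\tau\Psi$, with a constant $\tau\ne0$.

Write $\Psi_{ij}$ for the function $\Psi$ attached to $(x_i,y_j)$. The commutator of $M_{x_i}$ and $M_{y_j}$ fixes every pair $(G_{i'j'},\Psi_{i'j'})$ with $(i',j')\ne(i,j)$, because one of the two loops does. Hence a polynomial relation among the $G_{ij}$ is also satisfied by $G_{ij}+n_{ij}\tau\Psi_{ij}$, for all integers $n_{ij}$. At a fixed $z$ these points are Zariski dense in $\C^{\ell^2}$. So the polynomial is zero.
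\end{proof}

\subsection{Proof of parts (i) and (ii)}
Let $V_{M,\ell}\subset\C^{\ell^3}$ be the Zariski closure of the set of arrays
\[
\Big(\sum_{s=1}^MA^s_{ij}B^s_{jk}C^s_{ki}\Big)_{1\le i,j,k\le\ell}.
\]
It is a cone of dimension at most $3M\ell^2$, and $V_{M,\ell}+V_{M',\ell}\subset V_{M+M',\ell}$. Call a function $f$ on a product of three sets \emph{$M$-thin} if $\big(f(x_i,y_j,z_k)\big)\in V_{M,\ell}$ for all $\ell$ and all choices of points. Call it \emph{thin} if it is $M$-thin for some $M$. Thin functions are closed under sums and under multiplication by functions of two of the variables. Pointwise limits of $M$-thin functions are $M$-thin.

\begin{proof}[\bf Proof of (ii)]
Suppose that $C_{3,0}$ is a sum of $M$ products and that $\beta\notin\{1,2,4\}$.

\emph{Step 1: specialization.} Every polynomial $Q$ vanishing on $V_{M,\ell}$ satisfies
\begin{equation}\label{Q}
Q\Big(\big(C_{3,0}(x_i,y_j,z_k)\big)_{i,j,k}\Big)=0.
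\end{equation}
This is an identity of power series with coefficients in $\C[N,\alpha]$. By \eqref{duality}, the same identities hold for $4/\beta$. We may therefore assume $\beta\notin\Z$. We then set $N=3$ and $\alpha=0$ in \eqref{Q}.

\emph{Step 2: from series to functions.} Consider
\[
\mathcal R(x,y,z):=\avc{\tr(x-X)^{-1}\tr(y-X)^{-1}\tr(z-X)^{-1}},
\]
which is holomorphic on $(\C\setminus[0,\infty))^3$. For $x<0$, $\lambda>0$ and $|\arg t|\le3\pi/4$ we have $(x/t-\lambda)^{-1}=t/(x-t\lambda)$ and $|x-t\lambda|\ge|x|/\sqrt2$. Also $\tr X$ is a Gamma variable. So for negative $x,y,z$, the $j$th derivative of $t\mapsto\mathcal R(x/t,y/t,z/t)$ is bounded by $A^{j+1}j!^2$, for some constant $A$, in the part $|t|\le2$ of this sector. Its Taylor series at $0$ is $C_{3,0}(x/t,y/t,z/t)$.

Such bounds are preserved by sums and products. By Watson's theorem \cite{Ba}, a holomorphic function with these bounds and zero Taylor series, in a sector of opening greater than $\pi$, is identically zero. Thus \eqref{Q} holds for $\mathcal R$ at negative points, and everywhere by analytic continuation. So $\mathcal R$ is thin.

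\emph{Step 3: taking jumps.} Restrict to nonreal $x,y$ with real parts in $(0,1)$ and $(1,2)$ respectively, and to $z$ in $U=\{\operatorname{Re}z<0<\operatorname{Im}z\}$. Expand the cumulant into moments, and the traces into sums over eigenvalues. Products of lower moments are thin. By partial fractions, so are the terms in which an eigenvalue is repeated. The remaining terms add up to $6H$, where
\[
H(x,y,z):=\av{\frac1{(x-\lambda_1)(y-\lambda_2)(z-\lambda_3)}}.
\]
Hence $H$ is thin. For real $x\in(0,1)$ and $y\in(1,2)$, form the alternating sum of the four values $H(x\pm\ii\varepsilon,y\pm\ii\varepsilon,z)$. Up to a constant, it is a double Poisson integral of a bounded function which is continuous at $(x,y)$. As $\varepsilon\to0$ it tends to a nonzero constant times $|x-y|^\beta\e^{-x-y}G(x,y,z)$. So $G$ is $M'$-thin on $(0,1)\times(1,2)\times U$, for some $M'$.

\emph{Step 4: counting dimensions.} By Lemma \ref{mono}, the set $\{(G_{ij}(z))_{i,j}:z\in U\}$ is Zariski dense in $\C^{\ell^2}$. Its $\ell$th Cartesian power is then dense in $\C^{\ell^3}$, and it lies in $V_{M',\ell}$. This is impossible for $\ell>3M'$.
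\end{proof}

\begin{remark}
Only \eqref{Q} was used, and it is polynomial in $N,\alpha$. So the proof also excludes decompositions chosen separately for each positive integer $N$ and each $\alpha>0$, as long as the number of terms is bounded.
\end{remark}

\begin{proof}[\bf Proof of (i)]
If $(x-y)^2C_{2,0}$ is a sum of $M$ products, then $\det\big((x_i-y_j)^2C_{2,0}(x_i,y_j)\big)_{i,j=0}^M=0$. Suppose $\beta\ne2$. By \eqref{duality} we may assume that $\beta$ is not an even integer. Set $N=2$ and $\alpha=0$.

As in Step 2, the function $(x-y)^2\avc{\tr(x-X)^{-1}\tr(y-X)^{-1}}$ has finite rank. By partial fractions, so does $(x-y)^2\av{(x-\lambda_1)^{-1}(y-\lambda_2)^{-1}}$. The last average is $O(\log^2\varepsilon)$ at distance $\varepsilon$ from the axis, so we may take jumps as in Step 3. It follows that $|x-y|^{\beta+2}$ has finite rank on $(0,\infty)^2$. But $y\mapsto|x-y|^{\beta+2}$ fails to be analytic exactly at $y=x$. These functions are therefore linearly independent for different $x$, a contradiction.
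\end{proof}

\subsection{Proof of part (iii) for rational $\beta$}
We use a system of differential equations due to Kaneko \cite{K}, in its form with two kinds of exponents (compare \cite{DL}). For $y_j<0$ and $s_j\in\{1,-\theta\}$, put $F=\big\langle\prod_j\det(X-y_j)^{s_j}\big\rangle$. Then for each $j$,
\begin{equation}\label{pde}
\frac{\theta y_j}{s_j^2}\,\partial_j^2F+\frac{\alpha+s_j-y_j}{s_j}\,\partial_jF
+\sum_{l\ne j}\frac{s_ly_j\partial_jF-s_jy_l\partial_lF}{s_j(y_j-y_l)}+NF=0.
\end{equation}
To see this, write $g_j=\tr(y_j-X)^{-1}$ and $\hat g_j=\tr(y_j-X)^{-2}$. The operator $\sum_i\frac\partial{\partial\lambda_i}\circ\frac{\lambda_i}{y_j-\lambda_i}$ multiplies the integrand of $F$ by
\[
y_j\big(\theta g_j^2+(1-\theta-s_j)\hat g_j\big)+(\alpha+s_j-y_j)g_j+\sum_{l\ne j}s_l\frac{y_jg_j-y_lg_l}{y_j-y_l}+N,
\]
and the result integrates to zero. The operators $\partial_j$ and $\partial_j^2$ multiply the integrand by $s_jg_j$ and $s_j^2g_j^2-s_j\hat g_j$. Since $1-\theta-s_j=-\theta/s_j$ for both values of $s_j$, we obtain \eqref{pde}.

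Now let $\theta=\mu/\nu$ with positive integers $\mu,\nu$. Take $r$ groups of variables. Each group has $\mu$ variables of exponent $1$ and $\nu$ of exponent $-\theta$, so that its exponents add up to zero. For $j$ in the $i$th group put $\epsilon_j=\sigma_i$ and $t_j=y_j^{-\epsilon_j}$. Up to the factor $\prod_{\epsilon_j=+}(-y_j)^{Ns_j}$, the expansion of $F$ is
\[
\widetilde F=\Big\langle\prod_j\det(1-t_jX^{\epsilon_j})^{s_j}\Big\rangle\in\K[[t]].
\]
Equation \eqref{pde} passes to this expansion, coefficient by coefficient, first for positive integers $N$ and large $\alpha$, and then over $\K$. It expresses each $\partial^2\widetilde F/\partial t_j^2$ through $\widetilde F$ and its first derivatives, over $\K(t)$. By induction on the order, all derivatives of $\widetilde F$ lie in the span of the $2^{r(\mu+\nu)}$ derivatives of order at most one in each variable. So $\widetilde F$ is D-finite.

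D-finite series are closed under sums, products, derivatives, invertible linear changes of variables, and setting a variable to zero \cite{L}. Hence they are closed under identifying variables. Differentiate $\widetilde F$ in one variable of exponent $1$ from each group, and then set all variables of the $i$th group equal to $\tau_i$. The determinants cancel, and we are left with
\[
(-1)^r\sum_{k_1,\dots,k_r\ge1}\av{\tr X^{\sigma_1k_1}\cdots\tr X^{\sigma_rk_r}}\prod_i\tau_i^{k_i-1}.
\]
These series are therefore D-finite. Up to a monomial factor, $C_{r_+,r_-}$ is a polynomial in them, so it is D-finite too.\qed

\subsection{Proof of part (iii) for irrational $\beta$}
Write $\mathfrak m_s=\av{\sum_i\lambda_i^s}$, and put $\chi(i,j)=j-1-\theta(i-1)$ for a box $(i,j)$ of a Young diagram. We use the known formula for the negative moments \cite{FLD,MRW} (see also \cite{MS}), which in this notation reads
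\begin{equation}\label{neg}
\mathfrak m_{-k}=k\sum_{|\kappa|=k}\frac1{j_\kappa}\prod_{\square\in\kappa\setminus\{(1,1)\}}\chi(\square)\ \prod_{\square\in\kappa}\frac{\theta N+\chi(\square)}{\alpha-\chi(\square)}.
\end{equation}
Here $j_\kappa=\prod_{\square\in\kappa}(\mathrm{arm}+\theta\,\mathrm{leg}+1)(\mathrm{arm}+\theta\,\mathrm{leg}+\theta)>0$.

Since $\theta$ is irrational, $\chi$ is injective and vanishes only at $(1,1)$. Let $ij=k$. The box $(i,j)$ lies in exactly one partition of $k$, a rectangle, and in no smaller partition. So $\mathfrak m_{-k}$ has a pole along $\alpha=\chi(i,j)$, and $\mathfrak m_{-1},\dots,\mathfrak m_{-k+1}$ do not.

If $C_{0,1}$ were D-finite, there would be polynomials $Q_l\in\C[N,\alpha][k]$, with $Q_0\ne0$, such that
\begin{equation}\label{rec}
\sum_{l=0}^MQ_l(k)\,\mathfrak m_{-k+l}=0\qquad\text{for all large }k.
\end{equation}
Then $Q_0(k)$ is divisible by $\alpha-\chi(i,j)$ for every factorization $k=ij$. For $k=2^e$ these are $e+1$ distinct factors. The degree of $Q_0$ in $\alpha$ is fixed, so $Q_0(2^e)=0$ for all large $e$. This forces $Q_0=0$, a contradiction.

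If $C_{1,0}$ were D-finite, we would have $\sum_{l=0}^MQ_l(k)\mathfrak m_{k+l}=0$ for all large integers $k$, again with $Q_0\ne0$. Fix a positive integer $N$ and $\alpha>0$. The function $\mathfrak m_s$ is holomorphic for $\operatorname{Re}s>-\alpha-1$. With $A=N(\alpha+1)+\theta N(N-1)$, we have for $\operatorname{Re}s\ge1$
\[
|\mathfrak m_s|\le\av{(\tr X)^{\operatorname{Re}s}}=\frac{\Gamma(A+\operatorname{Re}s)}{\Gamma(A)}.
\]
Recall that $\Gamma(x)\le|\Gamma(x+\ii y)|\sqrt{\cosh\pi y}$ for $x\ge\frac12$. Hence $\sum_lQ_l(s)\mathfrak m_{s+l}/\Gamma(A+s)$ is bounded, in a right half-plane, by a polynomial in $|s|$ times $\e^{\pi|\operatorname{Im}s|/2}$. It vanishes at all large integers, so it vanishes identically by Carlson's theorem.

Taking $s=-k$ with $M<k<\alpha$ gives $\sum_lQ_l(-k)\mathfrak m_{-k+l}=0$. For each $k>M$ this holds for all positive integers $N$ and all large $\alpha$, hence in $\K$. It is a recursion of the form \eqref{rec}, which we have excluded. This completes the proof of Theorem \ref{thm3}.\qed

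\end{document}
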